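\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Fq}{{\mathbf F}_q}

\numberwithin{equation}{section}

\begin{document}

\title[Poisson spacings for $n^2\alpha$]
{Poisson spacings for $n^2\alpha$ without the Riemann Hypothesis for curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\alpha$ be a real number and let $\beta_n\in[0,1)$ be the fractional
part of $n^2\alpha$. One would like to know when $\beta_1,\dots,\beta_N$,
viewed on the scale $1/N$ of their mean spacing, resemble independent
random points. For almost all $\alpha$ this is known for the pair
correlation \cite{RS}. See \cite{TW} for triple correlations on longer
scales, and \cite{LRT} for high powers in place of squares.

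The resemblance is measured by correlation sums. Call a continuous function
$f$ on $\R^m$ {\em admissible} if it is symmetric, invariant under
translation along the diagonal, and compactly supported modulo the
diagonal. Put
$$
R^{(m)}(N,\alpha,f)=\frac1N\sum_{1\le n_1<\dots<n_m\le N}
f(N\beta_{n_1},\dots,N\beta_{n_m}).
$$
The sequence $n^2\alpha \bmod 1$ is {\em Poissonian along} $N_j\to\infty$ if
\begin{equation}\label{poisson}
R^{(m)}(N_j,\alpha,f)\to\int_{0\le x_2\le\dots\le x_m}
f(0,x_2,\dots,x_m)\,dx_2\cdots dx_m
\end{equation}
for every $m\ge2$ and every admissible $f$. Both sides are monotone in $f$,
so \eqref{poisson} then extends to Riemann integrable test functions.

Our purpose is to give a short and elementary proof of the main theorem of
Rudnick, Sarnak and Zaharescu \cite[Theorem 1]{RSZ}.

\begin{thm}\label{thm:1}
Let $\alpha\in\R$, and let $b_j/q_j$ be an infinite sequence of distinct
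rationals with $q_j$ prime and
$$
\Big|\alpha-\frac{b_j}{q_j}\Big|<\frac1{q_j^3}\;.
$$
Then $n^2\alpha\bmod 1$ is Poissonian along a sequence $N_j\to\infty$ with
$\log N_j/\log q_j\to1$. One may take $N_j=[q_j/\log q_j]$.
\end{thm}

As in \cite{RSZ}, this comes down to counting the solutions of a system of
quadratic congruences in a box.

\begin{thm}\label{thm:2}
Fix $m\ge2$. Let $q$ be a prime not dividing $b$, let $a_1,\dots,a_m$ be
distinct modulo $q$, and let $1\le N\le q$. The number $\nu(\vec a)$ of
solutions of
$$
bn_1^2-a_1\equiv\dots\equiv bn_m^2-a_m \pmod q,\qquad 1\le n_i\le N,
$$
satisfies
$$
\nu(\vec a)=\frac{N^m}{q^{m-1}}+O_m(q^{3/4}\log^m q).
$$
\end{thm}

The congruences define a curve, and the difficulty is to obtain
cancellation in exponential sums along it. In \cite{RSZ} this is supplied
by Weil's Riemann Hypothesis for curves \cite{We} and by Bombieri's estimate
for exponential sums \cite{Bo1}. The results of \cite{RSZ} were later
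extended to composite denominators \cite{Za} and to higher powers
\cite{FKZ}, but we know of no earlier proof of Theorem~\ref{thm:1} that does
without the Riemann Hypothesis for curves. Even the elementary route to
Bombieri's estimate is long. One counts points on Artin--Schreier covers
over the extensions of $\Fq$, and then returns to $\Fq$ by means of an
$L$-function, which must be shown to be a polynomial of bounded degree.

We show that all of this can be omitted. It is enough to know that a curve
of bounded genus has {\em at most} $q+O(\sqrt q)$ points over the prime
field, and we prove this by one linear algebra argument. Given a
nonconstant function $z$ on a curve $X$, we apply the upper bound to the
curves $z(Q)-z(P)=h$ and sum over $h$ with the nonnegative weights
$1+\cos(2\pi h/q)$. Writing $e(x)=e^{2\pi ix}$ and summing over the rational
points of $X$ other than the poles of $z$, we get
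\begin{equation}\label{key}
\Big(\sum_P 1\Big)^2+\Big|\sum_P e\Big(\frac{z(P)}q\Big)\Big|^2
\le q^2+O(q^{3/2}).
\end{equation}
For the curve in Theorem~\ref{thm:2} the first term already accounts for
$q^2$, so the exponential sum is $O(q^{3/4})$. Beyond the basic language of
curves, we use only Riemann's inequality and the Hurwitz genus formula.

The exponent $3/4$ is weaker than Weil's $1/2$, which costs nothing in
Theorem~\ref{thm:1}. It does affect the intermediate result
\cite[Theorem 3]{RSZ} on the fractions $b/q$ themselves. We obtain that
result for $q^{1-1/(4m)+\delta}\le N\le q/\log q$, whereas \cite{RSZ} has
$1/(2m)$ in place of $1/(4m)$. The longer range is recovered if one quotes
\cite{Bo1} in place of \eqref{sums} below.

What we add is the inequality \eqref{key} and its use here. The other
ingredients are known. The passage to congruences and the completion of
sums follow \cite{RSZ}. The upper bound is proved by Stepanov's method
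\cite{St}, in the function field setting of Bombieri \cite{Bo2} (see also
\cite{SV}), and the use of twists to turn upper bounds into lower bounds
belongs to the same method. The ramification argument in
Lemma~\ref{lem:product} is standard. Kurlberg \cite[\S2]{Ku} applies it to
translates of a polynomial, in combination with the Riemann Hypothesis for
curves. Bounds for Fourier coefficients have also been derived from
two-sided point counts, for instance by Pillay and Stonestrom \cite{PS},
following Tao \cite{Ta}. Those counts rest on Weil's theorem.

\section{Derivation of Theorem~\ref{thm:1}}\label{sec:derive}

We assume Theorem~\ref{thm:2}. Since the rationals $b_j/q_j$ are distinct,
$q_j\to\infty$, and $q_j\nmid b_j$ for large $j$. Fix $m$ and $f$, drop the
index $j$, and put
$$
s=\frac qN,\qquad \eta=N^3\Big|\alpha-\frac bq\Big|.
$$
For $N=[q/\log q]$ we have
\begin{equation}\label{range}
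s\to\infty,\qquad s^mq^{-1/4}\log^m q\to0,\qquad \eta\to0,
\end{equation}
and nothing else about $N$ will be used. We take $q$ large, so that
$N<q/2$ and $\eta\le1$.

Let $F(y_2,\dots,y_m)=f(0,y_2,\dots,y_m)$ be supported in
$[-\rho,\rho]^{m-1}$. By symmetry the right side of \eqref{poisson} is
$\frac1{m!}\int F$, and
\begin{equation}\label{ordered}
m!\,R^{(m)}(N,\alpha,f)=\frac1N\sum_{\vec n}F(y_2,\dots,y_m),
\qquad y_i=N(\beta_{n_i}-\beta_{n_1}),
\end{equation}
where $\vec n$ runs over the $m$-tuples of distinct integers in $[1,N]$.

To any $m$-tuple in $[1,N]^m$ attach the integers
$a_i\equiv b(n_i^2-n_1^2)\pmod q$ with $|a_i|<q/2$, so that $a_1=0$. The map
$n\mapsto bn^2\bmod q$ is injective on $[1,N]$. Hence the $n_i$ are distinct
exactly when the $a_i$ are, and $\vec n$ is determined by $n_1$ and
$\vec a$. Moreover
$$
y_i=\frac{a_i}s+k_iN+\theta_i,\qquad k_i\in\Z,\quad|\theta_i|\le\eta .
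$$
As $|a_i/s|<N/2$, this gives $|y_i|\ge|a_i/s|-1$. We may therefore restrict
\eqref{ordered} to $\vec a\in\mathcal A$, where $\mathcal A$ is the set of
integer vectors with distinct entries, $a_1=0$ and $|a_i|\le(\rho+1)s$.

Suppose that $\vec a\in\mathcal A$ and some $k_i\ne0$. Then
$|\beta_{n_i}-\beta_{n_1}|\ge1-(\rho+2)/N$, so $bn_1^2/q$ lies within
$(\rho+3)/N$ of an integer. This leaves $O(s)$ choices of $n_1$, and hence
$O(s^m)$ tuples. For all the other tuples $|y_i-a_i/s|\le\eta$. Since $F$ is
bounded and uniformly continuous,
$$
m!\,R^{(m)}(N,\alpha,f)=\sum_{\vec a\in\mathcal A}\frac{\nu(\vec a)}N
\Big(F\Big(\frac{a_2}s,\dots,\frac{a_m}s\Big)+o(1)\Big)
+O\Big(\frac{s^m}N\Big).
$$
By Theorem~\ref{thm:2} and \eqref{range} we have
$\nu(\vec a)/N=(1+o(1))s^{1-m}$ uniformly on $\mathcal A$, and $s^m/N\to0$.
What remains is a Riemann sum for $\int F$ of mesh $1/s$, from which the
$O(s^{m-2})$ terms with two equal $a_i$ have been removed. It tends to
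$\int F$, and this proves \eqref{poisson}. \qed

\section{Preliminaries on curves}\label{sec:prelim}

Let $q$ be prime and let $k$ be an algebraic closure of $\Fq$. By a
{\em cover} $(X,z)$ we mean a smooth, projective, geometrically irreducible
curve $X$ over $\Fq$ together with a nonconstant function $z\in\Fq(X)$. We
write $g$ for the genus of $X$, $d$ for the degree of $z$, and
$$
\lambda_X(c)=\#\{P\in X(\Fq):z(P)=c\}\le d\qquad(c\in\Fq).
$$
In Sections~\ref{sec:prelim}--\ref{sec:positive} the given covers have
$d,g\le B$ for a fixed $B$, the prime $q$ is large in terms of $B$, and
implied constants depend only on $B$. In particular $q>d$, so $z$ is
separable and its ramification indices $e_P$ are prime to $q$.

We recall two textbook facts \cite[Chapters 1 and 3]{Sti}. For an effective
divisor $D$ defined over $\Fq$, let $L(D)$ be the space of functions in
$\Fq(X)$ whose poles are bounded by $D$. Then
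\begin{equation}\label{riemann}
\deg D+1-g\le\dim L(D)\le\deg D+1,
\end{equation}
the lower bound being Riemann's inequality. Next, the genus of a separable
extension of $k(z)$ of degree $d$, with all $e_P$ prime to $q$, is given by
the Hurwitz formula
\begin{equation}\label{hurwitz}
2g-2=-2d+\sum_P(e_P-1).
\end{equation}
Thus a cover has $O(1)$ ramification points in $X(k)$. Their images under
$z$ are its {\em branch points}.

\begin{lem}\label{lem:product}
Suppose that the covers $(X,z)$ and $(X',z')$ have no finite branch point in
common. Then the normalization $Y$ of the fibre product $\{z(P)=z'(P')\}$ is
a cover of degree $dd'$ and genus $O(1)$, branched only where $X$ or $X'$
is. For all but $O(1)$ values of $c\in\Fq$,
$$
\lambda_Y(c)=\lambda_X(c)\lambda_{X'}(c).
$$
\end{lem}

\begin{proof}
Identify $z'$ with $z$, and let $K$ and $K'$ be the Galois closures of
$k(X)$ and $k(X')$ over $k(z)$. The degree of $KK'$ divides $d!\,d'!$, which
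is prime to $q$, so \eqref{hurwitz} applies to every field between $k(z)$
and $KK'$. Taking conjugates and composita creates no new branch points.
Hence $K\cap K'$ is branched at most over $\infty$, and its degree $d_0$
satisfies
$$
-2\le-2d_0+(d_0-1).
$$
So $d_0=1$. Being Galois, $K$ and $K'$ are then linearly disjoint, and
$k(X)\otimes_{k(z)}k(X')$ is a field. This says that $Y$ is geometrically
irreducible. It has degree $dd'$ and is branched only where $X$ or $X'$ is,
so its genus is $O(1)$ by \eqref{hurwitz}. Away from the branch points the
fibre product is smooth and coincides with $Y$, which gives the last
assertion.
\end{proof}

\section{An upper bound for the number of points}

\begin{lem}\label{lem:upper}
For every cover $(X,z)$ we have $\#X(\Fq)\le q+O(\sqrt q)$.
\end{lem}

\begin{proof}
We may assume that $X$ has a rational point $P_0$. Let $\Sigma\subset X(k)$
consist of $P_0$, the poles of $z$ and the ramification points. The divisor
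$E=d\sum_{P\in\Sigma}P$ is defined over $\Fq$ and has degree $O(1)$. Let
$\partial$ denote differentiation with respect to $z$. At a point
$P\notin\Sigma$ the function $z-z(P)$ is a local parameter, so $\partial$
preserves regularity there. At any point the differential of $z$ has order
at most $d-1$, so $\partial$ lowers the order of a function by at most $d$.
Therefore
$$
\partial^iL(vP_0)\subset L(vP_0+iE)\qquad(i,v\ge0).
$$

Put $n=[\sqrt q]$. By \eqref{riemann} there are nonzero
$u_1,\dots,u_n\in L((n+g)P_0)$ with distinct pole orders at $P_0$. We look
for $A_1,\dots,A_n\in L((q-1)P_0)$, not all zero, such that
\begin{equation}\label{linear}
\sum_{j=1}^n u_j\,\partial^iA_j=0\qquad(0\le i<\ell),
\end{equation}
where $\ell\le n$ is to be chosen. The unknowns range over a space of
dimension at least $n(q-g)$. Each sum in \eqref{linear} lies in
$L((q-1+n+g)P_0+nE)$, whose dimension is at most
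$$
T=q+n+g+n\deg E=q+O(n).
$$
So there is a nonzero solution if $\ell$ is the largest integer with
$\ell T<n(q-g)$. This $\ell$ is less than $n$, and $\ell=n-O(1)$ because
$n^2\le q$.

Now consider
$$
\Phi=\sum_{j=1}^n u_j^q\,A_j .
$$
The pole orders of the $u_j^q$ at $P_0$ are distinct multiples of $q$, and
that of a nonzero $A_j$ lies between $0$ and $q-1$. The nonzero terms thus
have distinct pole orders, so $\Phi\ne0$. Since $\Phi$ has no pole outside
$P_0$, it has fewer than $q(n+g+1)$ zeros, counted with multiplicity.

Let $P\notin\Sigma$ be a rational point. We have $\partial(u_j^q)=0$ and
$u_j(P)^q=u_j(P)$, so \eqref{linear} gives
$$
(\partial^i\Phi)(P)=\sum_{j=1}^n u_j(P)\,(\partial^iA_j)(P)=0
\qquad(0\le i<\ell).
$$
As $\ell<q$, Taylor's formula shows that $\Phi$ vanishes at $P$ to order at
least $\ell$. Hence
$$
\#X(\Fq)\le\#\Sigma+\frac{q(n+g+1)}{\ell}=q+O(\sqrt q).
$$
\end{proof}

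\section{A positivity principle}\label{sec:positive}

We now prove \eqref{key}.

\begin{prop}\label{prop:positive}
For every cover $(X,z)$,
$$
\Big(\sum_{c\in\Fq}\lambda_X(c)\Big)^2+
\Big|\sum_{c\in\Fq}\lambda_X(c)\,e\Big(\frac cq\Big)\Big|^2
\le q^2+O(q^{3/2}).
$$
\end{prop}

\begin{proof}
Expanding the squares, we find that the left side equals
$$
\sum_{h\in\Fq}\Big(1+\cos\frac{2\pi h}q\Big)M(h),\qquad
M(h)=\sum_{c\in\Fq}\lambda_X(c)\lambda_X(c+h).
$$
If $h$ is not a difference of two finite branch points of $z$, then
Lemma~\ref{lem:product} applies to $(X,z)$ and $(X,z-h)$. By
Lemma~\ref{lem:upper} for the resulting curve $Y$,
$$
M(h)\le\#Y(\Fq)+O(1)\le q+O(\sqrt q).
$$
For the remaining $O(1)$ values of $h$ we use $M(h)\le d^2q$. The
proposition follows, because the weights $1+\cos(2\pi h/q)$ lie in $[0,2]$
and add up to $q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}

Implied constants now depend only on $m$, and we may assume that $q$ is
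large. For $\vec b\in(\Fq^\times)^m$ let $V_{\vec b}$ be the set of solutions
$(t,\vec x)\in\Fq^{m+1}$ of
\begin{equation}\label{curve}
b_ix_i^2=t+a_i\qquad(1\le i\le m),
\end{equation}
and for $\vec r\in\Fq^m$ put
$$
S_{\vec b}(\vec r)=\sum_{(t,\vec x)\in V_{\vec b}}
e\Big(\frac{\vec r\cdot\vec x}q\Big).
$$
Trivially $|S_{\vec b}(\vec r)|\le2^mq$.

The $i$-th equation in \eqref{curve} makes the $x_i$-line a double cover of
the $t$-line, whose only finite branch point is $-a_i$. These points are
distinct, so $m-1$ applications of Lemma~\ref{lem:product} give a cover
$(C,t)$ of degree $2^m$ and genus $O(1)$, with function field
$\Fq(t,x_1,\dots,x_m)$. The sets $C(\Fq)$ and $V_{\vec b}$ agree apart from
the $O(1)$ points over $t=-a_1,\dots,-a_m,\infty$.

Let $\vec r\ne0$ and $z=\vec r\cdot\vec x\in\Fq(C)$. Since $t$ has degree
$2^m$, changing the sign of a single $x_i$ is an automorphism of $\Fq(C)$.
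It moves $z$ when $r_i\ne0$, so $z$ is nonconstant. The poles of $z$ are
bounded by those of $t$, so $z$ has degree at most $2^m$.
Proposition~\ref{prop:positive} for the cover $(C,z)$ now gives
\begin{equation}\label{two}
S_{\vec b}(0)^2+|S_{\vec b}(\vec r)|^2\le q^2+O(q^{3/2}).
\end{equation}
In particular $S_{\vec b}(0)\le q+O(\sqrt q)$ for every $\vec b$.

Fix a quadratic nonresidue $\kappa$. For each $y\in\Fq$ the numbers of
solutions of $bx^2=y$ and of $\kappa bx^2=y$ add up to $2$. Hence
$$
\sum_{\vec b\in\{b,\kappa b\}^m}S_{\vec b}(0)=2^mq .
$$
None of the $2^m$ terms exceeds $q+O(\sqrt q)$, so each of them equals
$q+O(\sqrt q)$. We insert this in \eqref{two}. With $S=S_{(b,\dots,b)}$, the
result is
\begin{equation}\label{sums}
S(0)=q+O(q^{1/2}),\qquad S(\vec r)=O(q^{3/4})\quad(\vec r\ne0).
\end{equation}

Finally, $\nu(\vec a)$ is the number of points of $V_{(b,\dots,b)}$ with all
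$x_i\in\{1,\dots,N\}$. Write the indicator function of this subset of $\Fq$
as $\sum_{|r|<q/2}\gamma_r\,e(rx/q)$. Then $\gamma_0=N/q$, and summing a
geometric series gives $|\gamma_r|\le1/(2|r|)$ for $r\ne0$. Thus
$\sum_r|\gamma_r|\ll\log q$, and by \eqref{sums}
$$
\nu(\vec a)=\sum_{\vec r}\gamma_{r_1}\cdots\gamma_{r_m}S(\vec r)
=\frac{N^m}{q^{m-1}}+O(q^{3/4}\log^mq).
$$
This proves Theorem~\ref{thm:2}, and with it Theorem~\ref{thm:1}. \qed

\end{document}
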